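# The Lax pair of the $q$-Painlevé equation of type $E_8^{(1)}$ by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that Yamada's scalar Lax pair is compatible if and only if the $q$-Painlevé equation of type $E_8^{(1)}$ holds. The proof rests on one division of Laurent polynomials. The remainder gives the first Painlevé equation, and the quotient puts the linear equation in a normal form. The obstruction to compatibility is then $\Phi(z)-\Phi(h/z)$ for an explicit function $\Phi$. The second Painlevé equation holds exactly when $\Phi(z)=\gamma(z+h/z)+\delta$ with constants $\gamma,\delta$.

## 1. Introduction

Yamada [7, Theorem 3.2] found a Lax pair $L_1,L_2$ for the $q$-Painlevé equation of type $E_8^{(1)}$, in the form given by Ohta, Ramani and Grammaticos [5]. Eliminating the unknown function $Y$ from the pair gives a three-term equation $\widetilde L=0$ for the deformed function $\bar Y$. The difficulty is to show that $\widetilde L$ has the same middle coefficient as the time-shifted equation $\bar L_1$.

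**Earlier proofs.** The proofs known to me characterize both equations by a list of properties and then appeal to uniqueness.

* The original proof [7] treats the two equations as curves of bidegree $(3,2)$ through twelve points, and follows these points through a birational map. It takes one proposition and six lemmas.
* Noumi, Tsujimoto and Yamada [4] gave a factorized form of the elliptic Painlevé equation and a short proof that it is necessary for compatibility. For sufficiency they return to the geometric lemmas of [7]. See [6] for the $q$-case and [1, §7] for a survey.
* The simplest proof I know is Yamada's [8, §4], written for an elliptic Garnier system. A similar argument appears in [2, §2.3]. Each middle coefficient is shown to be a holomorphic, antisymmetric theta function of the spectral variable $z$, of degree $14$ in the Painlevé case. Conditions are checked for each at four families of points, and these conditions determine it uniquely. (One of them needs a correction, noted in [3, §3].) To obtain the theorem of [7] this way, one must also pass to the $q$-case and match the result with the explicit formulas of [7].

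**What is new.** The proof below needs no characterization of either equation. It uses two observations.

1. The polynomial $V$ in $L_1$ is, up to a constant, the remainder in a division $u=F\ell+GR$. The quotient $R$ gives short formulas for the middle coefficients of both $L_1$ and $\widetilde L$.
2. In these formulas, the difference between $\bar L_1$ and $\widetilde L$ is $\Phi(z)-\Phi(h/z)$. The second Painlevé equation says that $\Phi$ is a Laurent polynomial, and its two extreme coefficients then show that the difference is zero.

In comparison with [8], the four families of evaluations and the uniqueness argument are gone. No residue or value of a middle coefficient is computed. The same identity also gives necessity.

I keep the following ideas from earlier work: the factorized form (Lemma 1) from [4, 6], the elimination from [7], written here as a classical Darboux transformation, and the use of reflection symmetry in $z$ from [8]. Everything needed is proved below.

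## 2. The theorem

Let $h,k,u_1,\dots,u_8$ be nonzero complex numbers; $h,k$ are the $h_1,h_2$ of [7]. Put
$$q=\frac{h^2k^2}{u_1\cdots u_8},\qquad \bar h=\frac hq,\qquad \bar k=qk.$$
Let $f,g,\bar f,\bar g\in\mathbb C$. A bar on an expression denotes the substitution $(h,k,f,g)\mapsto(\bar h,\bar k,\bar f,\bar g)$, which leaves $q$ unchanged. Set
$$U(z)=\prod_{i=1}^8(z-u_i),\qquad u(z)=z^{-4}U(z)=z^4+\dots+\bar h^2k\bar k\,z^{-4}. \tag{1}$$

**The Painlevé equation.** Define polynomials $P_n(p,w)$ and $P_d(p,w)$ in $w$ by
$$(t-s)P_n(p,w)=t\,u(t)-s\,u(s),\qquad (t-s)P_d(p,w)=p^4\bigl(t\,u(s)-s\,u(t)\bigr), \tag{2}$$
where $t+s=w$ and $ts=p$. Put
$$M_1=(x-w)(y-w)-\frac{(a-p)(b-p)}p,\qquad M_2=\Bigl(x-\frac{aw}p\Bigr)\Bigl(y-\frac{bw}p\Bigr)-\frac{(a-p)(b-p)}p,$$
$$W(x,y,w;a,b,p)=M_1P_d(p,w)-p^4M_2P_n(p,w).$$
The two Painlevé equations of [7], with denominators cleared, are
$$W(f,\bar f,g;\,h,\bar h,k)=0, \tag{P1}$$
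$$W(g,\bar g,\bar f;\,k,\bar k,\bar h)=0. \tag{P2}$$

**The Lax pair.** Put
$$F(z)=f-z-\frac hz,\qquad G(z)=g-z-\frac kz,\qquad V(y,f)=q\,W(f,y,g;h,\bar h,k),$$
$$\varphi=\varphi(f,g;h,k)=(f-g)\Bigl(\frac fh-\frac gk\Bigr)-(h-k)\Bigl(\frac1h-\frac1k\Bigr).$$
The pair is
$$\begin{aligned}
L_1={}&\frac{q^5U(z/q)}{(z^2-hq^2)F(z/q)}\Bigl[Y(z/q)-\frac{G(hq/z)}{G(z/q)}Y(z)\Bigr]\\
&+\frac{z^8U(h/z)}{(z^2-h)h^4F(z)}\Bigl[Y(qz)-\frac{G(z)}{G(h/z)}Y(z)\Bigr]\\
&+\frac{(h-k)z^2(z^2-hq)\,V(z/q+h/z,\,f)}{h^3k^3q\,g\,\varphi\,G(h/z)G(z/q)}\,Y(z),\\[2mm]
L_2={}&G(z/q)Y(z/q)-G(hq/z)Y(z)+F(z/q)\Bigl(\frac hz-\frac z{q^2}\Bigr)\bar Y(z/q).
\end{aligned}$$
The arXiv text of [7] misprints the factor $F(z/q)$ in $L_2$ as $F(z)$. Its proof uses $F(z/q)$; see Remark 2.

**Compatibility.** We regard the symbols $Y(q^nz)$, $n\in\mathbb Z$, as independent unknowns over $\mathbb C(z)$, and impose each equation together with all its shifts $z\mapsto q^nz$. A three-term equation with nonzero outer coefficients then has a two-dimensional solution space. This space determines the equation up to a factor in $\mathbb C(z)^\times$.

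The pair is *compatible* if, for every solution $Y$ of $L_1=0$, the $\bar Y$ defined by $L_2=0$ solves $\bar L_1=0$.

The theorem of [7] concerns generic data. We make this explicit by assuming throughout that
$$\begin{gathered}
q^2\ne1,\qquad h/k\notin\{1,q,q^2,q^3\},\qquad u_iu_j\ne k\quad(i\ne j),\\
g\,\bar f\,\bar g\ne0,\qquad \varphi(f,g;h,k)\,\varphi(\bar f,g;\bar h,k)\,\varphi(\bar f,\bar g;\bar h,\bar k)\ne0.
\end{gathered} \tag{H}$$
A generic step of the Painlevé equation satisfies (H); see Remark 1.

**Theorem.** *The equations $L_1=0$ and $L_2=0$ are compatible if and only if* (P1) *and* (P2) *hold.*

The proof uses the notation
$$\xi=z+\frac{\bar h}z,\qquad A(z)=\Bigl(z-\frac hz\Bigr)F(z),\qquad \alpha=1-\frac kh,\qquad \beta=1-\frac k{\bar h}.$$
For a function $Q$ of $z$, write $Q^*(z)=Q(\bar h/z)$. Then $\bar F=\bar f-\xi=\bar F^*$ and $\bar A^*=-\bar A$. Also
$$G(h/z)-G(z)=\alpha\Bigl(z-\frac hz\Bigr),\qquad G^*(z)-G(z)=\beta\Bigl(z-\frac{\bar h}z\Bigr). \tag{3}$$

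## 3. The division

For Laurent polynomials $Q_1,Q_2$, define the polynomial $[Q_1,Q_2]_p$ by
$$[Q_1,Q_2]_p\Bigl(z+\frac pz\Bigr)=\frac{Q_1(z)Q_2(p/z)-Q_1(p/z)Q_2(z)}{z-p/z}.$$
This makes sense because the numerator is a linear combination of the differences $z^j-(p/z)^j$.

**Lemma 1.** *If $Q(z)=(x-z-a/z)(y-z-b/z)$, then $W(x,y,w;a,b,p)=p^4w\,[Q,u]_p(w)$.*

*Proof.* Let $t+s=w$, $ts=p$ and $x_0=x-t-a/t$. Then
$$x-w=x_0+\frac{a-p}t,\qquad x-\frac{aw}p=x_0-\frac{a-p}s,$$
and likewise for $y,b$. The cross terms in $tM_1+sM_2$ cancel. Since $1/t+1/s=w/p$, we are left with $tM_1+sM_2=wQ(t)$. The same holds with $t$ and $s$ exchanged. By (2),
$$\begin{aligned}
p^{-4}(t-s)W&=(tM_1+sM_2)\,u(s)-(sM_1+tM_2)\,u(t)\\
&=w\bigl(Q(t)u(s)-Q(s)u(t)\bigr).\qquad\square
\end{aligned}$$

In particular, since $\bar f\neq0$,
$$\text{(P2)}\iff N(\bar f)=0,\qquad\text{where } N=[u,G\bar G]_{\bar h}. \tag{4}$$

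Now let $t,s$ be the zeros of $G$, so that $t+s=g$ and $ts=k$. Then
$$F(t)F(s)=\Bigl(f-g-\frac{h-k}t\Bigr)\Bigl(f-g-\frac{h-k}s\Bigr)=h\varphi. \tag{5}$$
So the last condition in (H) says that each of the pairs $(F,G)$, $(\bar F,G)$ and $(\bar F,\bar G)$ is coprime.

**Lemma 2.** *There are a Laurent polynomial $R$ and a nonzero polynomial $\lambda$ of degree at most $1$ such that*
$$u=F\ell+GR,\qquad \ell=\lambda(\xi). \tag{6}$$
*Moreover,*
$$V(y,f)=q\,hk^3(\bar h-k)\,g\,\varphi\,\lambda(y). \tag{7}$$
*Hence* (P1) *holds if and only if $\lambda(\bar f)=0$, that is, if and only if $\ell=c\bar F$ for a constant $c\ne0$.*

*Proof.* The ring $\mathbb C[z^{\pm1}]/(G)$ has basis $1,z^{-1}$. Since $\xi\equiv g+(\bar h-k)/z$ and $\bar h\ne k$, it also has basis $1,\xi$. The element $F$ is invertible in this ring, and expanding $u/F$ in the second basis gives (6). If $\lambda=0$, then $G$ divides $u$, so $u_iu_j=k$ for some $i\ne j$. This is excluded by (H).

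By Lemma 1, $V(y,f)=qk^4g\,[F\cdot(y-\xi),\,F\ell+GR]_k(g)$. The term $GR$ contributes nothing, because $G=g-(z+k/z)$ factors out of the bracket. The common factor $F$ contributes $F(t)F(s)=h\varphi$. Finally, $\ell-\lambda(y)$ is a constant multiple of $y-\xi$, so
$$[y-\xi,\ell]_k=\lambda(y)\,[y-\xi,1]_k=\lambda(y)\,\frac{\bar h-k}k.$$
This proves (7). The last assertion follows because (P1) is the equation $V(\bar f,f)=0$. $\square$

## 4. The normal form

Put $B(z)=\alpha\beta\,(z-\bar h/z)\,\ell(z)$. Then $B\ne0$ and $B^*=-B$. Substituting (1) and (7) into $L_1$ gives
$$\begin{aligned}
z^{-3}L_1={}&\frac{u(z/q)}{A(z/q)}\Bigl[Y(z/q)-\frac{G(hq/z)}{G(z/q)}Y(z)\Bigr]
+\frac{u(h/z)}{A(z)}\Bigl[Y(qz)-\frac{G(z)}{G(h/z)}Y(z)\Bigr]\\
&+\frac{B(z/q)}{G(z/q)G(h/z)}\,Y(z).
\end{aligned} \tag{8}$$
By (3), we have $B/(GG^*)=\alpha\ell/G-(\alpha\ell/G)^*$. Evaluate this at $z/q$, noting that $\bar h/(z/q)=h/z$. Using also $A(h/z)=-A(z)$, we obtain
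$$z^{-3}L_1=\frac{u(z/q)}{A(z/q)}Y(z/q)+\frac{u(h/z)}{A(z)}Y(qz)-\bigl[\Psi(z/q)-\Psi(h/z)\bigr]Y(z), \tag{9}$$
where
$$\Psi=\frac{u\,G(h/z)}{A\,G}-\frac{\alpha\ell}G=\frac uA+\frac{\alpha R}F. \tag{10}$$
The second expression follows from the first by (3) and (6).

**Eliminating $Y$.** Define two first-order operators by
$$(DY)(z)=\frac{G(z)Y(z)-G(h/z)Y(qz)}{A(z)},$$
$$(EZ)(z)=\frac{u(h/z)G(z/q)Z(z)-u(z/q)G(h/z)Z(z/q)}{B(z/q)}.$$
The equation $L_2=0$ says that $\bar Y=q\,DY$. Equation (8) reads
$$z^{-3}L_1=\frac{B(z/q)}{G(z/q)G(h/z)}\,(Y-EDY)(z).$$
Therefore $D$ maps the solutions of $L_1=0$ bijectively onto the solutions of $Z=DEZ$, with inverse $E$. Multiplying $Z-DEZ$ by $A(z)/\bigl(G(z)G(h/z)\bigr)$ and using $B(z/q)=-B(h/z)$, we get
$$\begin{aligned}
\widetilde L={}&\frac{u(z/q)}{B(z/q)}Z(z/q)+\frac{u(\bar h/z)}{B(z)}Z(qz)\\
&+\Bigl[\frac{A(z)}{G(z)G(h/z)}-\frac{u(z)G(\bar h/z)}{B(z)G(z)}+\frac{u(h/z)G(z/q)}{B(h/z)G(h/z)}\Bigr]Z(z).
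\end{aligned} \tag{11}$$
From now on we write $\bar L_1$ in the unknown $Z$ as well. Thus **the pair is compatible if and only if $\widetilde L$ and $\bar L_1$ are proportional.**

Suppose that (P1) holds. Then $B=c\alpha\beta\bar A$, and the division becomes
$$u=cF\bar F+GR.$$
This is symmetric in $F$ and $\bar F$, so the same quotient $R$ serves for $\widetilde L$. Indeed, (3) gives
$$\frac{\alpha A(z)}{G(z)G(h/z)}=\frac{F(z)}{G(z)}-\frac{F(h/z)}{G(h/z)},$$
and hence
$$c\alpha\beta\,\widetilde L=\frac{u(z/q)}{\bar A(z/q)}Z(z/q)+\frac{u(\bar h/z)}{\bar A(z)}Z(qz)-\bigl[\widetilde\Psi(z)-\widetilde\Psi(h/z)\bigr]Z(z), \tag{12}$$
where, as in (10),
$$\widetilde\Psi=\frac{u\,G^*}{\bar A\,G}-\frac{c\beta F}G=\frac u{\bar A}+\frac{\beta R}{\bar F}. \tag{13}$$

Formulas (6)–(10) also hold for the barred data, since they require only $\bar g\bar\varphi\ne0$ and $\bar k\ne\bar h/q$. Subtracting (12) from the barred form of (9) gives
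$$\boxed{\,z^{-3}\bar L_1-c\alpha\beta\,\widetilde L=\bigl[\Phi(z)-\Phi(h/z)\bigr]Z(z),\qquad \Phi=\widetilde\Psi+\bar\Psi^*.\,} \tag{14}$$

## 5. Proof of the theorem

Let $S\subset\mathbb C^\times$ be the set of zeros of $\bar F$.

**Lemma 3.** *Assume* (P1). *If* (P2) *holds, then $\Phi=\gamma(z+h/z)+\delta$ for some constants $\gamma,\delta$. If* (P2) *fails, then the set of poles of $\Phi$ in $\mathbb C^\times$ is exactly $S$.*

*Proof.* The second expressions in (10) and (13) give
$$\bar F\,\Phi=\frac{u-u^*}{z-\bar h/z}+\beta R+\bar\alpha\bar R^*.$$
The right side is a Laurent polynomial, so every pole of $\Phi$ in $\mathbb C^\times$ lies in $S$. The first expressions in (10) and (13) give
$$\Phi=\frac{N(\xi)}{\bar F\,G\,\bar G^*}-\frac{c\beta F}G-\frac{\bar\alpha\,\bar\ell^{\,*}}{\bar G^*}. \tag{15}$$
By coprimality, $G$ and $\bar G^*$ have no zeros in $S$. Recall that $\bar F=\bar f-\xi$. If $N(\bar f)\neq0$, then every point of $S$ is a pole of $\Phi$. If $N(\bar f)=0$, then $\bar F$ divides $N(\xi)$, and $\Phi$ is a Laurent polynomial. By (4), it remains only to identify this Laurent polynomial.

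By (1), the coefficient of $z^6$ in $uG^*\bar G^*-u^*G\bar G$ is $k\bar k/\bar h^2-\bar h^2k\bar k/\bar h^4=0$. So $\deg N\le4$. If $n$ is the coefficient of $\xi^4$ in $N(\xi)$, then
$$N(\xi)=nz^4+\dots+n\bar h^4z^{-4},\qquad \bar F\,G\,\bar G^*=-\frac{\bar k}{\bar h}z^3+\dots-k\bar h^2z^{-3}.$$
The last two terms of (15) are bounded at $0$ and $\infty$. Put $\gamma=-n\bar h/\bar k$. Then
$$\Phi=\gamma z+O(1)\quad(z\to\infty),\qquad \Phi=-\frac{n\bar h^2}{kz}+O(1)=\frac{\gamma h}z+O(1)\quad(z\to0),$$
where we used $\bar h\bar k=hk$. The Laurent polynomial $\Phi-\gamma(z+h/z)$ is bounded at both ends, so it is constant. $\square$

**Sufficiency.** If (P1) and (P2) hold, then $\Phi(z)=\Phi(h/z)$ by Lemma 3. By (14), $\bar L_1$ and $\widetilde L$ are proportional, so the pair is compatible.

**Necessity.** The set $S$ has one or two elements and $q^2\ne1$, so $S$ is not stable under $z\mapsto qz$. It is stable under $z\mapsto\bar h/z$, and therefore not under $z\mapsto h/z$.

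Suppose that the pair is compatible. Comparing the outer coefficients of (11) and of the barred form of (9), we see that
$$\frac B{\bar A}=\alpha\beta\,\frac{\lambda(\xi)}{\bar f-\xi}$$
is invariant under $z\mapsto qz$. Its set of poles in $\mathbb C^\times$ therefore cannot be $S$. So $\lambda(\bar f)=0$, which is (P1).

Now $z^{-3}\bar L_1$ and $c\alpha\beta\widetilde L$ are proportional and have the same outer coefficients, so they are equal. By (14), $\Phi$ is invariant under $z\mapsto h/z$. Its set of poles in $\mathbb C^\times$ therefore cannot be $S$ either, and Lemma 3 gives (P2). $\blacksquare$

## 6. Remarks on the statement

**Remark 1 (genericity).** Fix parameters satisfying the first line of (H). For generic $g$, let $t,s$ be the zeros of $G$. By Lemma 1, (P1) reads
$$\frac{F(t)}{F(s)}\cdot\frac{\bar F(t)}{\bar F(s)}=\frac{u(t)}{u(s)}.$$
Since $h\neq k$ and $\bar h\ne k$, this is an invertible Möbius relation between $f$ and $\bar f$. Likewise, since $k\ne\bar h$ and $\bar k\ne\bar h$, (P2) is an invertible Möbius relation between $g$ and $\bar g$ for generic $\bar f$. Both steps $(f,g)\mapsto(\bar f,g)\mapsto(\bar f,\bar g)$ are therefore birational, and the second line of (H) holds for generic $(f,g)$.

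**Remark 2 (the misprint).** The first displayed formula in [7, §4] is what one obtains from $L_2$ with the factor $F(z/q)$, as used here. The printed factor $F(z)$ would give $\bar Y=q\,\bigl(F(z)/F(qz)\bigr)DY$ instead. Comparing outer coefficients as above, compatibility would then force
$$\frac{\ell(z)}{\bar F(z)}\cdot\frac{F(z)}{F(q^2z)}$$
to be invariant under $z\mapsto qz$. If $q$ is not a root of unity, this product must be a nonzero constant. That is impossible: its first factor has the same finite limit at $0$ and $\infty$, while its second factor has the limits $q^2$ and $q^{-2}$. So the correction is necessary.
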